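\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\ent{ent}
\numberwithin{equation}{section}

\begin{document}
\title{Myhill's Theorem characterizes amenability on every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We prove that \emph{every non-amenable group carries a two-state
  cellular automaton that has Gardens of Eden but no mutually erasable
  patterns.} More generally, there is such an automaton from any finite
  stateset to any stateset with at least two elements.

  Bartholdi's converse to Myhill's theorem uses a large stateset that
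  depends on the group. Our result shows that any fixed stateset with at
  least two elements suffices to detect amenability.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group and let $A,A'$ be non-empty finite sets. The group
acts on \emph{configurations} $\phi\in A^G$ by $(g\phi)(h)=\phi(hg)$, and
a \emph{cellular automaton} is a continuous equivariant map
$\Theta\colon A^G\to A'^G$. Thus the new state at a site $g\in G$ is
computed, by the same rule at all sites, from the old states on $Sg$ for
a fixed finite set $S$.

A \emph{Garden of Eden} (GOE) is a pattern on finitely many sites that no
configuration $\Theta(\phi)$ displays. The automaton has \emph{mutually
erasable patterns} (MEP) if it identifies two configurations that differ
on a non-empty finite set; otherwise it is called \emph{pre-injective}.

By F\o lner's criterion~\cite{folner}, $G$ is \emph{non-amenable}
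precisely when there are a finite $S\subset G$ and $\lambda>1$ with
$\#(SF)\ge\lambda\#F$ for all finite $F\subset G$. The largest amenable
normal subgroup of $G$ is its \emph{amenable radical}.

For $G=\Z^n$ and $A=A'$, Moore~\cite{moore} showed that MEP imply GOE,
and Myhill~\cite{myhill} that GOE imply MEP. Ceccherini-Silberstein,
Mach\`\i\ and Scarabotti~\cite{cms} extended both theorems to amenable
groups. Bartholdi proved that Moore's theorem~\cite{b:moore} and Myhill's
theorem~\cite{b:myhill} fail on every non-amenable group, in each case
for a stateset constructed from the group. We remove this dependence from
the converse to Myhill's theorem:

\begin{thm}\label{thm:main}
  Let $G$ be a non-amenable group, and let $A,A'$ be non-empty finite
  sets with $\#A'\ge2$. Then there is a cellular automaton $A^G\to A'^G$
  that has Gardens of Eden and no mutually erasable patterns.
\end{thm}

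The condition $\#A'\ge2$ is clearly necessary. Nor can pre-injectivity be
strengthened to injectivity, since an injective automaton $A^G\to A^G$ on
a sofic group, for instance a free group, is surjective~\cite{weiss}.

\begin{cor}\label{cor:main}
  Fix a finite set $A$ with $\#A\ge2$. For a group $G$, the following are
  equivalent:
  \begin{enumerate}
  \item $G$ is amenable;
  \item every cellular automaton $A^G\to A^G$ with GOE has MEP.\qed
  \end{enumerate}
\end{cor}

\subsection{Origins}
The automaton in~\cite{b:myhill} is linear. Its stateset is a vector
space whose dimension depends on an expanding subset of $G$, over a large
finite field; see~\cite{b:duality} for arbitrary fields and for the dual
statement. Small statesets were available for special groups. If $G$
contains a non-abelian free group, there are the constructions of Muller
(see~\cite{b:myhill}) and of Ornstein and Weiss~\cite{ow}. If $\F_2G$ has
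no zero divisors, Kielak's appendix to~\cite{b:myhill} gives a
pre-injective linear automaton $(\F_2^2)^G\to\F_2^G$. Our automata are
not linear, and we do not know whether such a linear automaton exists on
every non-amenable group.

On the surjective side, Dong and Dong~\cite[Theorem~4.1]{dd}, adapting a
construction of Salo, recently mapped $\{0,1\}^G$ onto every full shift
over a non-amenable group. There one may choose a convenient preimage,
whereas a pre-injective automaton has to cope with every input, periodic
or not.

Our proof has three parts. First, a set that almost realizes the Cheeger
constant yields an expander code, in the sense of Tanner~\cite{tanner}
and of Sipser and Spielman~\cite{ss}, whose checksums take very few bits
per site \emph{on average}. Secondly, we move these bits to distinct
sites by rounding a real flow. Flows have been rounded for
equidecomposition problems in~\cite{mu,bks}; our count of one bit per
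site is modelled on the theory of cost~\cite{gaboriau}, and along an
amenable subgroup we use the comparison theorem of Glasner and
Liu~\cite{gl}. Thirdly, we make the layout readable from the output,
using markers in the tradition of~\cite{krieger,gjs}.

We include a proof of the comparison theorem in an appendix. The only
substantial result that we use without proof is the following theorem of
Bader, Duchesne and L\'ecureux.

\begin{thm}[{\cite[Corollary~1.5]{bdl}}]\label{thm:bdl}
  If a conjugation-invariant probability measure on the space of
  subgroups of a countable group is concentrated on amenable subgroups,
  then it is concentrated on subgroups of the amenable radical.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\noindent The compression comes from the following combinatorial fact.

\begin{lem}\label{lem:PQ}
  Let $G$ be finitely generated and non-amenable, with amenable radical
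  $R$, and let $\delta>0$. There are sets $P,Q\subset G$ of the same
  finite cardinality $n\ge1$, each mapping injectively to $G/R$, such that
  \begin{equation}\label{eq:PQ}
    \#(PX\cap QX')\le\delta n(\#X+\#X')\quad\text{for all finite }X,X'\subset G.
  \end{equation}
\end{lem}
\begin{proof}
  Let $S$ be a finite generating set of the non-amenable group
  $\bar G=G/R$. For finitely supported $u\colon\bar G\to\N$ put
  $\|\nabla u\|=\sum_{t\in S}\sum_{g\in\bar G}|u(tg)-u(g)|$. The infimum
  $h$ of $\|\nabla\one_F\|/\#F$ over non-empty finite $F$ is positive,
  and decomposing $u$ into the sets $\{u\ge j\}$ gives
  $\|\nabla u\|\ge h\sum_gu(g)$.

  Choose $F$ with $\|\nabla\one_F\|\le h(1+\delta/\#S)\#F$. For some
  $t\in S$ the sets $\bar P=F\setminus t^{-1}F$ and
  $\bar Q=t^{-1}F\setminus F$ have common cardinality
  $n\ge h\#F/(2\#S)$. Lift them bijectively to $P,Q\subset G$.

  Given $X,X'$, put
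  $u=\sum_{x\in X}\one_{F\bar x}+\sum_{x\in X'}\one_{F\bar x}$ and
  \[p(g)=\#\{x\in X:g\in\bar P\bar x\},\qquad q(g)=\#\{x\in X':g\in\bar Q\bar x\}.\]
  At least $p(g)$ summands of $u$ contribute $-1$ to $u(tg)-u(g)$, and at
  least $q(g)$ contribute $+1$. The triangle inequality therefore improves to
  \[h\#F(\#X+\#X')\le\|\nabla u\|\le\|\nabla\one_F\|(\#X+\#X')-2\sum_g\min\{p(g),q(g)\},\]
  whence $\sum_g\min\{p(g),q(g)\}\le\delta n(\#X+\#X')$. Each of the sets
  $Px$ and $Qx$ has at most one point above $g$, so $PX\cap QX'$ has at
  most $\min\{p(g),q(g)\}$ points above $g$.
\end{proof}

\subsection{Reductions}
It suffices to treat $A=\{0,1\}^k$ with $k\ge1$, and $A'=\{0,1\}$. We may
also pass to a subgroup: its local rule defines an automaton on the whole
group that treats each coset separately, and this preserves the presence
of GOE and the absence of MEP. The edges of our Cayley graphs go from $g$
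to $tg$, and paths may cross them in either direction.

Suppose first that $G$ is free on $t_0,\dots,t_k$. Identify
$(\F_2^{k+1})^G$ with the $\F_2$-valued functions on the edges of the
Cayley tree, and let $\partial$ sum the values around each vertex. A
non-empty finite set of edges has a leaf, so $\partial$ is pre-injective.
Given $\phi\in(\F_2^k)^G$, viewed as a function on the edges labelled
$t_1,\dots,t_k$, let $\phi_0$ be the indicator of those $t_0$-edges whose
two ends form a connected component of the support of $\partial(0,\phi)$.
Then $\phi\mapsto\partial(\phi_0,\phi)$ is a pre-injective automaton. Its
output is $\partial(0,\phi)$ with these components deleted, so it never
has such a component, and there is a GOE.

\begin{lem}\label{lem:subgroup}
  Let $\Gamma$ be non-amenable without non-abelian free subgroups. Then
  $\Gamma$ has a non-amenable subgroup $G=\langle H,s\rangle$, with $H$
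  finitely generated and amenable, and there is a finite set
  $C\subset G\setminus\{1\}$ such that:
  \begin{enumerate}
  \item some closed path in the Cayley graph of $G$ with respect to
    $H\cup\{s\}$ crosses the $s$-edge starting at $1$ exactly once, and
    all the other $s$-edges that it crosses start in $C$;
  \item every locally finite subgroup of $G$ has a conjugate disjoint
    from $C$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $R$ be the amenable radical of $\Gamma$; bars denote images in
  $\Gamma/R$.

  Suppose that $\Gamma/R$ has an element of prime order $p$. A lift has
  non-amenable normal closure, so it has conjugates $s_1,\dots,s_j$ that
  generate a non-amenable group; take $j$ minimal. Put $s=s_j$ and
  $H=\langle s_1,\dots,s_{j-1},s^p\rangle$, which is amenable since
  $s^p\in R$. The path $1,s,\dots,s^p,1$ gives (1) with
  $C=\{s,\dots,s^{p-1}\}$. If all conjugates in $G$ of a locally finite
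  $\Lambda\le G$ met $C$, then the amenable group $\Lambda R$ would
  contain the normal closure of $s$ in $G$, and $G$ would be amenable.

  Suppose now that $\Gamma/R$ is torsion-free. Take $s_1,\dots,s_j$
  generating a non-amenable group, with $j$ minimal, and put
  $H_0=\langle s_1,\dots,s_{j-1}\rangle$ and $s=s_j$. We have
  $\bar H_0\ne1$, and $\Gamma/R$ has no non-abelian free subgroup, so the
  natural map $\bar H_0*\Z\to\langle\bar H_0,\bar s\rangle$ is not
  injective. Contracting the cosets of $\bar H_0$ in the Cayley graph of
  $\langle\bar H_0,\bar s\rangle$ therefore does not give a tree. A simple
  cycle in the contracted graph yields a closed path that crosses each of
  its $\bar s$-edges once; we may assume that one of them starts at $1$.
  Lift it to a path from $1$ to some $h\in R$, put
  $H=\langle H_0,h\rangle$, and close the path by an $H$-edge. The other
  $s$-edges start outside $R$, so at elements of infinite order. Let $C$
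  be the set of these elements.
\end{proof}

From now on $G,H,s,C$ are as in Lemma~\ref{lem:subgroup}.

\subsection{Moving tokens}
Let $Y$ be a subshift over $G$. \emph{Functions on $Y$ are always locally
constant, and measures are probability measures.} Once $z\in Y$ is given,
we identify a clopen set $U\subseteq Y$ with the set of sites
$\{g:gz\in U\}$, and we think of $f\colon Y\to\N$ as placing $f(gz)$
\emph{tokens}, or \emph{slots}, at the site $g$.

Write $f\precsim f'$ if there is an injection
\[\{(z,i):1\le i\le f(z)\}\to\{(z,j):1\le j\le f'(z)\},\qquad(z,i)\mapsto(gz,j),\]
where $g\in G$ and $j$ are locally constant functions of $(z,i)$. In
terms of sites, this is an equivariant rule of finite range that moves
the tokens of $f$ into distinct slots of $f'$. We write $\precsim_H$ if
all the displacements $g$ lie in $H$. These relations are transitive and
additive. The function counting the occupied slots has the same integral
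as $f$, for every measure that is invariant under the displacements.

\begin{prop}[Glasner--Liu~\cite{gl}; see Appendix~\ref{app}]\label{prop:comparison}
  Let $f,f'\colon Y\to\N$. If $\int f<\int f'$ for every $H$-invariant
  measure, then $f\precsim_Hf'$.
\end{prop}

A \emph{flow} is a family $u=(u_t)$ of functions $Y\to\R$, indexed by a
finite set of \emph{labels} $t\in G$. Its \emph{graph} has vertex set $Y$
and an edge $(z,t)$ from $z$ to $tz$ whenever $u_t(z)\ne0$. Put
\[\dv u(z)=\sum_t\big(u_t(z)-u_t(t^{-1}z)\big),\qquad e_u(z)=\#\{t:u_t(z)\ne0\}.\]
Suppose that $f\colon Y\to\R$ has negative integral for every measure
invariant under a given finite set of labels. Then
\begin{equation}\label{eq:HB}
  f<\dv u\quad\text{for some flow $u$ with these labels.}
\end{equation}
Otherwise the Hahn--Banach theorem would separate the space of
divergences from the open convex set of continuous functions exceeding
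$f$, and would give an invariant measure with $\int f\ge0$.

A flow can be rounded at the price of one slot per edge:

\begin{lem}\label{lem:round}
  Let $f,f'\colon Y\to\N$ and let $u$ be a flow. Assume either
  \begin{itemize}
  \item[(a)] $f\le f'+\dv u$; or
  \item[(b)] $\int f<\int(f'+\dv u)$ for every $H$-invariant measure.
  \end{itemize}
  Then $f\precsim f'+e_u$. In case \textup{(a)}, the displacements lie in
  the group generated by the labels.
\end{lem}
\begin{proof}
  Direct each edge so that it carries a positive amount $v$. Give it
  \emph{lanes} $i=0,\dots,\lceil v\rceil-1$, the lane $i$ having
  \emph{level} $i/v<1$. The \emph{exits} at $z$ are the lanes of the
  outgoing edges, and the slots of $f'$, which have level $0$. The
  \emph{entries} at $z$ are the lanes of positive level of the incoming
  edges, and the tokens of $f$, which have level $1$. Finitely many
  levels occur.

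  Let $0<p\le1$. An edge carrying $v$ supplies at most $pv$ entries of
  level $\le p$, and $\lceil pv\rceil$ exits of level $<p$. So the number
  of exits of level $<p$, minus the number of entries of level $\le p$,
  is at least $p(f'+\dv u-f)$. Going through the positive levels $p$ in
  increasing order, we can therefore match the entries of level $p$
  injectively to unused exits of level $<p$. In case (a) we do this at
  each point separately. In case (b) we use
  Proposition~\ref{prop:comparison}; it applies at each step, because the
  exits already used have the same integral as the entries already
  matched.

  Now let each token go to its exit; if this is a lane of positive level,
  the token crosses the edge and continues from the corresponding entry.
  Levels decrease strictly, so after boundedly many steps it reaches a
  slot of $f'$ or the lane $0$ of an edge. Distinct tokens end in
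  distinct places, and $e_u$ provides one slot for each edge.
\end{proof}

\begin{cor}\label{cor:move}
  Let $W\subseteq Y$ be clopen, with $W\cap CW=\emptyset$. If
  $f,f'\colon Y\to\N$ satisfy $\int f<\int f'$ for every $G$-invariant
  measure, then $f\precsim f'+1-\one_W$.
\end{cor}
\begin{proof}
  By~\eqref{eq:HB} we have $f<f'+\dv u$ for a flow with labels in
  $H\cup\{s\}$. For each $z\in W$, subtract $u_s(z)$ units along the
  closed path of Lemma~\ref{lem:subgroup}(1), based at $z$ and oriented
  along $(z,s)$. This preserves the divergence and makes $u_s$ vanish on
  $W$. The part of $u$ with labels in $H$ contributes nothing to the
  integral of $\dv u$ against an $H$-invariant measure. So
  Lemma~\ref{lem:round}(b) applies to the flow $u_s$ alone.
\end{proof}

\subsection{Constants}
Fix a finite symmetric generating set $S\ni1$ of $G$. Put $B_r=S^r$, so
that $B_rg$ is the ball of radius $r$ about $g$, and fix $\lambda>1$ with
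$\#(B_rF)\ge\lambda^r\#F$ for all $r$ and all finite $F$. For a subgroup
$\Lambda\le G$, write $\Lambda_r=\langle\Lambda\cap B_r\rangle$.

By Lemma~\ref{lem:subgroup}(2) and the compactness of the space of
subgroups, there is $r_1\ge1$ with $C\subset B_{r_1}$ such that
\begin{equation}\label{eq:r1}
  \text{if $\Lambda_{r_1}$ is finite, then }g\Lambda g^{-1}\cap C=\emptyset\text{ for some }g\in B_{r_1}.
\end{equation}
Put $b=4r_1+1$ and $a=3b$. Choose $\epsilon>0$ and then $0<\delta<1/4$ with
\[5k\epsilon<\frac1{3\#B_a},\qquad\ent(2\delta)+2\delta(k+1)\le\epsilon^2,\]
where $\ent$ is the binary entropy function. Take $P,Q,n$ from
Lemma~\ref{lem:PQ}. The set $T=(PP^{-1}\cup QQ^{-1})\setminus\{1\}$ is
disjoint from the amenable radical of $G$.

Next choose an integer $\rho\ge2a$, and put
$\rho_1=\lfloor\sqrt\rho\rfloor$ and
$m=\lceil\log_2\#B_{7\rho}\rceil$. We take $\rho$ so large that
\begin{equation}\label{eq:rho}
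  \rho_1\ge2b,\qquad(\lambda-1)\lambda^{\rho_1-2}\ge m,\qquad
  \lambda^{\rho-a}\ge3\,\#B_a\,\#B_{\rho_1},
\end{equation}
and that every conjugation-invariant measure $\nu$ on the space of
subgroups satisfies
\begin{equation}\label{eq:irs}
  \nu\{\Lambda:\Lambda\cap T\ne\emptyset\text{ and }\Lambda_\rho\text{ is finite}\}<\epsilon.
\end{equation}
To see that~\eqref{eq:irs} can be achieved, note that these sets are
clopen and decrease, as $\rho$ grows, to the set of locally finite
subgroups that meet $T$. That set is null for every $\nu$, by
Theorem~\ref{thm:bdl} applied to the restriction of $\nu$ to locally
finite subgroups. The convergence is uniform in $\nu$ by Dini's theorem.

Finally put $J=(\#B_a)^2$, and let $N_0$ be $J$ times the largest order
of a finite group generated by a subset of $B_{4\rho J}$.

\subsection{Skeletons}
A \emph{skeleton} is a map $z\colon G\to\{0,1,\dots,\#B_{7\rho}\}$ whose
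support $V$ meets every ball of radius $3\rho$. From now on $Y$ is the
subshift of all skeletons. The \emph{depth} of a site is its distance to
$V$, and we put $V'=B_{\rho_1}V$.

The \emph{clusters} are the connected components of $V$ when sites at
distance at most $2\rho$ are joined. A cluster is \emph{small} if it has
at most $N_0$ sites, and \emph{large} otherwise. The neighbourhoods
$B_\rho K$ of the clusters $K$ are disjoint, and those of small clusters
have diameter at most $2\rho N_0$. If such a neighbourhood contains at
least as many slots as tokens, then a local rule matches its tokens into
its slots: go through the possible displacements and indices in a fixed
order, and move each unplaced token whenever the target is a free slot in
the same neighbourhood. We call this \emph{greedy matching}.

A site $g$ is \emph{erased} if it lies in a large cluster, or if
\[\{\sigma\in B_\rho:z(w\sigma g)=z(wg)\text{ for all }w\in B_{3\rho}\}\]
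generates an infinite group. This defines a clopen set $Z\subseteq Y$;
put $Z'=B_{2\rho N_0}Z$. If $z\notin Z$, then the stabilizer $\Lambda$ of
$z$ has $\Lambda_\rho$ finite.

\begin{lem}\label{lem:room}
  There is a clopen set $O\subseteq Y\setminus V'$ such that:
  \begin{enumerate}
  \item every ball of radius $a$ that is disjoint from $V'$ contains a
    site outside $O$;
  \item if $f\colon Y\to\N$ has $\int f<1/(3\#B_a)$ for every invariant
    measure, then $f\precsim\one_O+3\cdot\one_{Z'}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By~\eqref{eq:r1}, each $z\notin Z$ has a translate $gz$, with
  $g\in B_{r_1}$, that is fixed by no element of $C$. By compactness
  there are finitely many clopen sets $U_i$ with $U_i\cap CU_i=\emptyset$
  such that the sets $B_{r_1}U_i$ cover $Y\setminus Z$. Put
  $W_0=\emptyset$ and
  $W_i=W_{i-1}\cup(U_i\setminus(C\cup C^{-1})W_{i-1})$. The last of these
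  sets, $W$, satisfies $W\cap CW=\emptyset$ and
  $Y\setminus Z\subseteq B_{2r_1}W$.

  Call a site of depth $d$ \emph{even} or \emph{odd} according to the
  parity of $\lfloor d/b\rfloor$. Let $O$ be the complement of the union
  of $V'$, of $Z$, and of the even sites of $W$.

  Starting outside $V'$ and walking towards $V$, we reach in fewer than
  $2b$ steps a site of depth $\equiv2r_1\pmod{2b}$. The ball of radius
  $2r_1$ about that site consists of even sites and meets $Z\cup W$. This
  proves (1). The same argument with depth $\equiv2r_1+b$ shows that
  \begin{equation}\label{eq:dense}
    \text{every ball of radius $a$ meets }(O\cap W)\cup V'\cup Z.
  \end{equation}

  Put $w=\one_{O\cap W}+2\cdot\one_{Z'}$. We claim that
  $2\cdot\one_{V'}\precsim w$. Let $K$ be a cluster. If $K$ is large or
  $B_\rho K$ meets $Z$, then $B_\rho K\subseteq Z'$ and the tokens around
  $K$ can stay where they are. Otherwise, apply~\eqref{eq:dense} to the
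  balls centred in $B_{\rho-a}K$. By~\eqref{eq:rho}, the set $B_\rho K$
  contains at least $\lambda^{\rho-a}\#K/\#B_a\ge3\#(B_{\rho_1}K)$ sites
  of $(O\cap W)\cup V'$. Those in $V'$ form $B_{\rho_1}K$, so greedy
  matching proves the claim.

  Let $f'$ count the slots of $w$ that are not used by the first copy of
  $\one_{V'}$, so that $f'+\one_{V'}\precsim w$. For every invariant
  measure $\mu$ we have $\mu(V')\le\frac12\int w$, hence
  $\int f'\ge\frac12\int w$. Moreover~\eqref{eq:dense} gives
  \[1/\#B_a\le\mu(O\cap W)+\mu(Z)+\mu(V')\le\tfrac32\textstyle\int w.\]
  Thus $\int f'\ge1/(3\#B_a)$, and Corollary~\ref{cor:move} yields
  \[f\precsim f'+1-\one_W\le f'+\one_{V'}+\one_{O\setminus W}+\one_Z
    \precsim\one_O+3\cdot\one_{Z'}.\qedhere\]
\end{proof}

\subsection{Checksums}
Translates of $P$ and of $Q$ cover most non-erased sites economically:

\begin{lem}\label{lem:cover}
  There are clopen sets $D_P,D_Q\subseteq Y$ such that, with
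  $L=PD_P\cap QD_Q$ and $L'=Y\setminus(Z\cup L)$, every invariant measure
  $\mu$ satisfies
  \[\mu(D_P),\,\mu(D_Q)\le\frac1{\epsilon n},\qquad\mu(L')\le3\epsilon.\]
\end{lem}
\begin{proof}
  The points outside $Z$ that are fixed by some element of $T$ form a
  closed set. It has measure $<\epsilon$ for every invariant $\mu$,
  by~\eqref{eq:irs} applied to the law of the stabilizer. Since the
  invariant measures form a compact set, the same holds for some clopen
  neighbourhood $U$ of it. Put $Y_0=Y\setminus(Z\cup U)$.

  If $p\ne p'$ in $P$ and $pz=p'z$, then $pz$ is fixed by $p'p^{-1}\in T$,
  so $pz\notin Y_0$. We can therefore partition $Y$ into finitely many
  clopen sets $U_i$ with $pU_i\cap p'U_i\cap Y_0=\emptyset$ for all
  $p\ne p'$ in $P$. Define in turn
  \[Y_i=Y_0\setminus\bigcup_{j<i}PD_j,\qquad
    D_i=\big\{z\in U_i:\#\{p\in P:pz\in Y_i\}\ge\epsilon n\big\}\]
  for $i=1,2,\dots$, and put $D_P=\bigcup_iD_i$. The sets $pD_i\cap Y_i$
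  are pairwise disjoint, so $\epsilon n\mu(D_P)\le1$. For every $z\in Y$,
  fewer than $\epsilon n$ elements $p\in P$ have
  $pz\in Y_0\setminus PD_P$; integrating gives
  $\mu(Y_0\setminus PD_P)\le\epsilon$. Construct $D_Q$ in the same way.
  Then $L'\subseteq U\cup(Y_0\setminus PD_P)\cup(Y_0\setminus QD_Q)$.
\end{proof}

Order $P$ and $Q$. The \emph{$P$-centre} of a site $g\in L$ is $p^{-1}g$,
for the first $p\in P$ with $p^{-1}g\in D_P$. Its \emph{$Q$-centre} is
defined likewise.

A Hamming ball of radius $2\delta n$ in $A^n$ has at most
$2^{n(\ent(2\delta)+2\delta k)}$ elements. Greedy colouring thus gives a
\emph{checksum} $A^n\to\{0,1\}^\ell$, with
$\ell=\lceil n(\ent(2\delta)+2\delta k)\rceil$, such that distinct words
with equal checksums differ in more than $2\delta n$ places. Taking
suitable singletons in~\eqref{eq:PQ} shows $1\le2\delta n$, so
$\ell\le\epsilon^2n$. Consequently
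\[f=\ell\,\one_{D_P}+\ell\,\one_{D_Q}+k\,\one_{L'}\]
has integral at most $2\epsilon+3k\epsilon<1/(3\#B_a)$ for every
invariant measure.

By Lemma~\ref{lem:room}, we may fix a rule realizing
$f\precsim\one_O+3\cdot\one_{Z'}$. Call a token \emph{lost} if it is sent
to the second summand. Lost tokens start within bounded distance of $Z$.
Fix $N$ so large that, if a site $g$ is at distance more than $N$ from
$Z$, then no token starting in $\{g\}\cup P^{-1}g\cup Q^{-1}g$ is lost.
Call the sites at distance more than $N$ from $Z$ \emph{safe}.

\subsection{The skeleton of a configuration}
So far we have not looked at the input. Let $r$ be one last parameter, on
which none of the preceding choices depends. The \emph{$r$-view} of
$\phi\in A^G$ at $g$ is the restriction of $g\phi$ to $B_r$.

Enumerate the possible $r$-views. In round $i$, each site that has the
$i$th view does two things. It becomes a \emph{marker}, unless a marker
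from an earlier round lies within distance $3\rho$. It also takes the
least \emph{colour} in $\{1,\dots,\#B_{7\rho}\}$ that was not taken in an
earlier round within distance $7\rho$.

Let $M$ be the set of markers; it meets every ball of radius $3\rho$. The
\emph{skeleton of $\phi$} has support $V=B_aM$. It equals the colour on
the small clusters and $1$ on the large ones. It is a local function of
$\phi$, and:
\begin{itemize}
\item[(S1)] markers at distance at most $3\rho$ have the same $r$-view;
\item[(S2)] sites of small clusters, at distance at most $7\rho$ and with
  the same skeleton value, have the same $r$-view.
\end{itemize}

\begin{lem}\label{lem:safe}
  If $r$ is large enough, then any two configurations that have the same
  skeleton, and differ on a non-empty finite set, differ at a safe site.
\end{lem}
\begin{proof}
  Suppose that for infinitely many $r$ there is a counterexample
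  $(\phi_r,\psi_r)$, with skeleton $z_r$ and difference set $E_r$. List
  the finite subsets $\Sigma_1,\Sigma_2,\dots$ of $G$ that generate
  infinite groups, and choose $q_1\le q_2\le\cdots$ with
  $B_{q_i}\Sigma_i\subseteq B_{q_{i+1}}$.

  We claim that for every $j$ there is $g\in E_r$ with the following
  property: for each $i\le j$, the pair $(\phi_r,\psi_r)$ has different
  $q_i$-views at $g$ and at $\sigma g$, for some $\sigma\in\Sigma_i$.
  Indeed, let $g\in E_r$ have this property for $j-1$. The sites at which
  the pair has the same $q_j$-view as at $g$ also have it, and they lie
  in $E_r$. They form a non-empty finite set, which cannot be invariant
  under the infinite group $\langle\Sigma_j\rangle$. So one of them has
  the property for $j$.

  Take $j=r$ and translate so that $g=1$. Pass to a subsequence along
  which $\phi_r,\psi_r,z_r$ and both marker sets converge, and call the
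  first three limits $\phi,\psi,z$. The common stabilizer $\Lambda$ of
  $\phi$ and $\psi$ contains no $\Sigma_i$, so it is locally finite. The
  site $1$ is not safe for any $z_r$, so $z$ has an erased site. In the
  limit, (S1) and (S2) hold with ``$g$ and $g'$ have the same view''
  meaning $g\phi=g'\phi$, and similarly for $\psi$.

  Let $K$ be a cluster of $z$. Write each $g\in K$ as $td$, with
  $t\in B_a$ and $d$ a marker of $\phi$. Since $2\rho+2a\le3\rho$, the
  configuration $d\phi$ does not depend on $g$, by (S1). So $g\phi$ takes
  at most $\#B_a$ values on $K$. The same holds for $\psi$, hence $K$
  meets at most $J$ cosets $g\Lambda$.

  To bound $\#K$ we may assume $1\in K$, after conjugating $\Lambda$. As
  $K$ is connected, these cosets have representatives in
  $B_{2\rho(J-1)}$, with $1$ representing $\Lambda$. If $w,w'$ are
  representatives and $tw\Lambda=w'\Lambda$ with $t\in B_{2\rho}$, then
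  $w'^{-1}tw\in\Lambda\cap B_{4\rho J}$. By induction along $K$, every
  element of $K$ lies in $w\Lambda_{4\rho J}$ for some representative
  $w$. Thus $\#K\le N_0$, and all clusters of $z$ are small.

  Finally let $g\in G$ and $\sigma\in B_\rho$ satisfy
  $z(w\sigma g)=z(wg)$ for all $w\in B_{3\rho}$. Choose such a $w$ with
  $wg\in V$. Then (S2) applies to $wg$ and $w\sigma g$, and gives
  $\sigma\in g\Lambda g^{-1}$. These elements $\sigma$ therefore generate
  a finite group. So $z$ has no erased site, a contradiction.
\end{proof}

\subsection{The automaton}
Fix $r$ as in Lemma~\ref{lem:safe}. Let $\phi\in A^G$ have skeleton $z$.
We attach one bit to each token of $f$. The $k$ tokens at a site
$g\in L'$ carry $\phi(g)$. The $\ell$ tokens at a site $x\in D_P$ carry
the checksum of the word in $A^P$ whose entry at $p$ is
\[\begin{cases}\phi(px)&\text{if $px$ is a safe site of $L$ with $P$-centre $x$,}\\
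    (0,\dots,0)&\text{otherwise.}\end{cases}\]
The tokens on $D_Q$ are treated likewise.

Around a small cluster $K$, the number of sites of depth $\rho_1-1$ is at
least $(\lambda-1)\lambda^{\rho_1-2}\#K\ge m\#K$. Greedy matching
therefore gives each site of $K$ an ordered list of $m$ private sites of
that depth, by a rule that depends only on $V$. Define
$\Theta(\phi)\in\{0,1\}^G$ as follows:
\begin{itemize}
\item it equals $1$ on $V$;
\item each site $g$ of a small cluster writes $z(g)-1$ in binary on its
  $m$ private sites;
\item each token that is not lost writes its bit at its destination in $O$;
\item it equals $0$ everywhere else.
\end{itemize}
These instructions concern disjoint sets of sites, and they are
equivariant and of finite range. So $\Theta$ is a cellular automaton. The
zero pattern on $B_{3\rho}$ is a Garden of Eden.

The skeleton can be read from $\Theta(\phi)$. Indeed, consider a ball of
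radius $a$ filled with $1$'s. It is connected, so it lies in $V$, or
entirely at depth $\rho_1-1$, or outside $V'$. The second case is
impossible because its centre has a neighbour of smaller depth, and the
third is excluded by Lemma~\ref{lem:room}(1). Hence $V=B_aM$ is the union
of the balls of radius $a$ filled with $1$'s. Knowing $V$, we find the
private sites and read $z$.

Suppose now that $\phi$ and $\psi$ differ on a non-empty finite set and
that $\Theta(\phi)=\Theta(\psi)$. They have the same skeleton, so each
token that is not lost carries the same bit for both. By
Lemma~\ref{lem:safe}, the set $E$ of safe sites at which they differ is
non-empty. A safe site outside $L$ lies in $L'$, and its tokens are not
lost; hence $E\subseteq L$.

Let $X$ and $X'$ be the sets of $P$-centres and of $Q$-centres of the
sites in $E$. At $x\in X$, the words formed from $\phi$ and $\psi$ are
distinct and have equal checksums. So more than $2\delta n$ sites of $E$
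have $P$-centre $x$. This gives $2\delta n\#X<\#E$, and similarly
$2\delta n\#X'<\#E$. By~\eqref{eq:PQ},
\[\#E\le\#(PX\cap QX')\le\delta n(\#X+\#X')<\#E,\]
which is absurd. Thus $\Theta$ has no mutually erasable patterns, and
Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{Comparison for amenable groups}\label{app}
For clopen sets, Proposition~\ref{prop:comparison} is contained
in~\cite[Theorem~A]{gl}. We give a proof of the version for functions,
using only case~(a) of Lemma~\ref{lem:round}. The action need not be
free. All labels lie in $H$, and loops and pairs of parallel edges count
as cycles.

\begin{lem}\label{lem:girth}
  Let $u$ be a flow, $\ell\ge1$ and $\eta>0$. There is a flow whose graph
  is contained in that of $u$ and has no cycle of length at most $\ell$,
  and whose divergence differs from $\dv u$ by at most $\eta$.
\end{lem}
\begin{proof}
  Walks are spelled by words in the labels and their formal inverses. By
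  induction we may assume that there is no cycle shorter than $\ell$. Fix
  a cyclically reduced word of length $\ell$, with value $h\in H$. The
  points at which it spells a closed walk form a compact set. At such a
  point the $\ell$ edges of the walk are distinct. So the point has a
  clopen neighbourhood $U$ for which the sets of first, second, \dots,
  $\ell$th edges of the walks issuing from $U$ are pairwise disjoint.
  Finitely many words and sets $U$ suffice, and we treat them in turn.

  If $z\in U$ and all edges of the walk from $z$ are present, let $v(z)$
  be the amount carried by its first edge, in the direction of the walk.
  In all other cases put $v(z)=0$. Let $j(z)\le\infty$ be the least $|j|$
  with $v(h^jz)\ne v(z)$, and put
  \[v'(z)=v(z)\min\{1,j(z)/M\}\]
  for a large integer $M$; this function is locally constant. Subtract
  $v'(z)$ units along the walk from $z$ to $hz$, for all $z\in U$. No
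  edge is created. If $hz=z$ then $v'(z)=v(z)$, so the cycle at $z$ is
  destroyed. The divergence changes by $v'(h^{-1}z)-v'(z)$, which is at
  most $2\max|v|/M$ in absolute value, and so is as small as we like.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
  By compactness there is $0<\gamma<1/3$ with
  $\int f<(1-3\gamma)\int f'$ for all $H$-invariant measures.
  By~\eqref{eq:HB} there is a flow with
  \begin{equation}\label{eq:slack}
    f\le(1-3\gamma)f'+\dv u.
  \end{equation}
  We may push $f$, $f'$ and $u$ forward along any map $\pi(z)=h(z)z$ with
  $h\colon Y\to H$ locally constant, sending the edge $(z,t)$ to
  $(\pi z,h(tz)\,t\,h(z)^{-1})$ and adding values. This preserves
  inequalities such as~\eqref{eq:slack}. It suffices to prove the result
  after pushing forward, since $f\precsim_H\pi_*f$ and
  $\pi_*f'\precsim_Hf'$.

  Every $H$-orbit meets $\{f'>0\}$; otherwise its closure would carry an
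  invariant measure with $\int f'=0$. By compactness we can push forward
  into $\{f'>0\}$, fixing that set. We may thus assume $f'\ge1$ at both
  ends of every edge. Lemma~\ref{lem:girth} changes the divergence only
  at such points, so each application with $\eta=\gamma$ costs only
  $\gamma f'$ in~\eqref{eq:slack}.

  Let $m\ge2/\gamma$ be an integer, and remove all cycles of length at
  most $2m$. Now each point has a clopen neighbourhood in which no two
  points, equal or not, are joined by a non-backtracking walk of length
  between $1$ and $2m$. Going greedily through a finite cover by such
  sets, we obtain a clopen set $D$ whose points are at mutual distance
  more than $2m$ in the graph, and such that every point is within
  distance $2m$ of $D$. Push forward along a locally chosen shortest walk
  to $D$. A point of $D$ receives its whole ball of radius $m$. So either
  it now has $f'\ge m$, or its whole component was sent to it and all its
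  edges have become loops.

  Choose a non-empty finite $F\subseteq H$ with
  $\#(F\cap t^{-1}F)\ge\frac34\#F$ for all the present labels $t$, and
  remove all cycles of length at most $\#F$. Let $I$ be the set of ends
  of the remaining edges. We now have $f\le(1-\gamma)f'+\dv u$, and
  $f'\ge m$ on $I$. Hence $f\le f'-2\cdot\one_I+\dv u$, and
  Lemma~\ref{lem:round}(a) gives
  \[f\precsim_Hf'-2\cdot\one_I+e_u.\]
  It remains to show $e_u\precsim_H2\cdot\one_I$.

  For $z\in Y$, consider the graph on $F$ with an edge from $h$ to $th$
  whenever $h,th\in F$ and $u_t(hz)\ne0$. It is a forest. Root each tree
  at its first vertex in a fixed order on $F$, and let each edge
  \emph{vote} for its end farther from the root. An edge $(z,t)$ of $u$
  appears in the forest of $h^{-1}z$ for every $h\in F\cap t^{-1}F$, so
  it casts at least $\frac34\#F$ votes for its source or its target. Give
  it to the one with more votes, and to the source in case of a tie. A
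  point $z$ receives at most $\#F$ votes in all, at most one as the
  vertex $h$ in the forest of $h^{-1}z$, for each $h\in F$. Since
  $3\cdot\frac38>1$, it is given at most two edges. This assignment is
  locally constant, so $e_u\precsim_H2\cdot\one_I$.
\end{proof}

\end{document}
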